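\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\sfI}{\mathsf{I}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfU}{\mathsf{U}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfm}{\mathsf{m}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}

\title{Optimal decay rates for a nonlinear generation-recombination model
without pointwise bounds on the data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

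\begin{abstract}
A kinetic model for two species with pair generation, recombination, and
background scattering on a flat torus is studied for arbitrary nonnegative
integrable data. In the presence of scattering, exponential decay to
equilibrium is proven in all weighted $L^p$-norms, with constants depending on
the data only through the conserved mass difference. Furthermore, the optimal
exponential rate for $L^p$-data, measured in $L^q$, is determined for all
$1\le q\le p\le\infty$, all dimensions, and all scattering rates. It can be
smaller than the spectral gap of the linearization, because a concentration of
one species keeps its reaction partners away. For $p=q=2$ the rate is the
spectral gap in dimensions one and two, and the minimum of the gap and the
scattering rate in all higher dimensions.
\end{abstract}

\section{Introduction}

This work deals with two questions on the long-time behavior of a kinetic
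generation-recombination model: for which data does the solution converge
exponentially to equilibrium, and at which rate? The model describes two
species of particles, which are created and destroyed in pairs and which
scatter with a background at a rate $\sigma\ge0$. For $\sigma=0$ it is due to
Neumann and Schmeiser \cite{NS}, who proved exponential decay close to
equilibrium. Favre, Pirner, and Schmeiser \cite{FPS} added the scattering and
obtained exponential decay in a weighted $L^2$-norm for all data lying between
two positive multiples of the equilibrium. Their rate and their prefactor
degenerate with these two bounds.

The decay theorem of \cite{FPS} is improved here in two ways. First, for
$\sigma>0$ both pointwise bounds are removed, the estimate holds in every
$L^p$-norm, and the same constants serve for all solutions with the same
equilibrium (Theorem \ref{thm:uniform}). Second, for a class of equilibrium
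distributions including Gaussians, the optimal rate of decay in $L^q$ for data
in $L^p$ is computed for all $\sigma\ge0$ and $1\le q\le p\le\infty$ (Theorem
\ref{thm:rate}). For the data of \cite{FPS} it is the spectral gap $\lambda_0$
of the linearized problem, however large these data are. For unbounded data a
nonlinear effect appears. A small dense cloud of one species absorbs the other
species near its boundary, and the particles in its interior are shielded from
recombination. As a consequence, the optimal rate in the $L^2$-setting of
\cite{FPS} is $\lambda_0$ in dimensions $d\le2$, but $\min\{\lambda_0,\sigma\}$
for $d\ge3$. In particular, the condition $\sigma>0$ cannot be dropped from the
first result.

The approach of \cite{FPS}, a nonlinear version of the $L^2$-method of
\cite{DMS}, has been carried over to finite volume schemes in \cite{BLR}.
Similar results are now available for the semiconductor Boltzmann equation
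\cite{PT}, for BGK equations with density dependent collision rates \cite{EMY},
and for quantum Fokker--Planck equations \cite{APT}. All of them assume
two-sided pointwise bounds. In \cite{CKS} these are replaced, for nonlinear
Fokker--Planck equations, by a priori bounds on macroscopic quantities.

Instead of the entropy, the proofs below use that the flow preserves an order
and a mass, and is therefore an $L^1$-contraction, a principle going back to
\cite{CT}. It is combined with Doeblin's argument, which has been applied to
linear kinetic equations in \cite{CCEY}, and with the smoothing effect of
iterated collisions \cite{Vidav,GMM}. The main new ingredient is a sharp
estimate for the set of shielded characteristics. It uses the kinetic
Strichartz estimates of \cite{CP} (see \cite{GL} for the torus), Hedberg's
splitting of potentials \cite{Hedberg}, and a count of lines similar to
Bourgain's bush argument \cite{Bourgain}.

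Section \ref{sec:model} contains the model and its well-posedness in $L^1$.
The uniform decay estimate is proven in Section \ref{sec:uniform}. In Section
\ref{sec:rate} the optimal rate is stated and decay at every smaller rate is
shown. Solutions excluding every larger rate are constructed in Section
\ref{sec:slow}.

\section{The kinetic model -- integrable data}\label{sec:model}

Throughout, $i\in\{1,2\}$ and $j=3-i$. The distribution functions
$f_i(x,v,t)\ge0$, with $(x,v)\in\Omega:=\T^d\times\R^d$, $\T^d=\R^d/\Z^d$,
$d\ge1$, solve
\begin{equation}\label{model}
  \partial_tf_i+v\cdot\nabla_xf_i=\sigma(\rho_i\chi_i-f_i)+\chi_i-\rho_jf_i\,,
  \qquad \rho_i=\int_{\R^d}f_i\,dv\,.
\end{equation}
As in \cite{FPS}, the $\chi_i(v)$ are positive, rotationally symmetric
probability densities with finite fourth order moments. We use the probability
measures $d\mu_i=\chi_i\,dv\,dx$ and the spaces
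\[
  X_p=L^p(\mu_1)\times L^p(\mu_2)\,,\qquad
  \|(w_1,w_2)\|_p=\|w_1\|_{L^p(\mu_1)}+\|w_2\|_{L^p(\mu_2)}\,.
\]
We write $\av{\phi}_i=\int\phi\chi_i\,dv$, omitting the index when the argument
carries one, and $D=\partial_t+v\cdot\nabla_x$. For $u_i=f_i/\chi_i$ the system
\eqref{model} reads
\begin{equation}\label{u-eq}
  Du_i+(\sigma+\rho_j)u_i=1+\sigma\rho_i\,,\qquad \rho_i=\av{u_i}\,.
\end{equation}
A \emph{mild solution} with datum $u_0=(u_{10},u_{20})$ is a nonnegative
$u\in C([0,\infty);X_1)$ with
\begin{equation}\label{mild}
  u_i(t)=\sfU_i(t,0)u_{i0}+\int_0^t\sfU_i(t,s)\big(1+\sigma\rho_i(s)\big)\,ds\,,
\end{equation}
where
\[
  \big(\sfU_i(t,s)\phi\big)(x,v)=\phi(x-(t-s)v,v)
  \exp\Big(-\int_s^t\big(\sigma+\rho_j(x-(t-\tau)v,\tau)\big)\,d\tau\Big)\,.
\]
The exponential will be called the damping factor. Pointwise statements are
understood almost everywhere.

\begin{thm}[Mild solutions and contraction]\label{thm:exist}
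Every nonnegative $u_0\in X_1$ generates a unique mild solution. The mass
difference $\sfm(u)=\int u_1\,d\mu_1-\int u_2\,d\mu_2$ is conserved, and for two
mild solutions $u,\tilde u$ the quantity
\begin{equation}\label{order}
  \int(u_1-\tilde u_1)_+\,d\mu_1+\int(\tilde u_2-u_2)_+\,d\mu_2
\end{equation}
is nonincreasing in time. The same holds for $\|u-\tilde u\|_1$.
\end{thm}

\begin{proof}
A mild solution is absolutely continuous along almost every characteristic and
solves \eqref{u-eq} there. For the masses $M_i=\int u_i\,d\mu_i$, integration
gives
\begin{equation}\label{mass}
  M_i(t)=M_i(0)+t-A(t)\,,\qquad A(t):=\int_0^t\int_{\T^d}\rho_1\rho_2\,dx\,ds\,.
\end{equation}
Thus $\sfm$ is conserved, and all terms in \eqref{u-eq} are integrable on
bounded time intervals. The contribution of the scattering to the derivative of
\eqref{order} is nonpositive, since
$\int\av{\phi}_i\one_{\phi>0}\,d\mu_i\le\int\phi_+\,d\mu_i$. With a prime
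denoting evaluation at $v'$, the reactions contribute
\[
  -\iiint\big(u_1u_2'-\tilde u_1\tilde u_2'\big)
  \big(\one_{u_1>\tilde u_1}-\one_{\tilde u_2'>u_2'}\big)
  \chi_1\chi_2'\,dv'\,dv\,dx\le0\,,
\]
because the two brackets never have opposite signs. Exchanging $u$ and
$\tilde u$ and adding gives the contraction in $X_1$, and hence uniqueness.

For bounded data, a local nonnegative solution is obtained by a fixed point
argument in \eqref{mild}. It is global since
$\|u_i(t)\|_{L^\infty}\le\|u_{i0}\|_{L^\infty}+t$. For general data, the
solutions with truncated data converge in $X_1$, uniformly in time. Their
damping factors are bounded by one and converge in measure, so the limit
satisfies \eqref{mild}.
\end{proof}

\section{Hypocoercivity with uniform constants}\label{sec:uniform}

The equilibrium belonging to $u_0$ is the constant pair $(n_1,n_2)$ with
$n_i>0$, $n_1n_2=1$, and $n_1-n_2=\sfm(u_0)$. It is fixed from now on, and
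generic constants may depend on $n_1,\sigma,\chi_1,\chi_2$. We set
\[
  W=(w_1,w_2)\,,\quad w_i=u_i-n_i\,,\qquad
  r=\av{|w_1|}+\av{|w_2|}\,,\qquad
  \delta(t)=\|W(t)\|_1=\int_{\T^d}r\,dx\,,
\]
and
\[
  a=\sigma+\min\{n_1,n_2\}\,,\qquad C_0=\sigma+\max\{n_1,n_2\}\,.
\]
The norm $\|W\|_2$ is equivalent to the distance to equilibrium used in
\cite{FPS}. The decay theorem proven there states that for $\sigma\ge0$, and for
$u_{10},u_{20}$ bounded above and below by positive constants,
$\|W(t)\|_2\le ce^{-\lambda t}\|W(0)\|_2$ with $c,\lambda>0$ depending on these
bounds. Such data are dense among the nonnegative elements of $X_1$, and the
equilibrium depends continuously on the datum. By Theorem \ref{thm:exist},
every mild solution therefore satisfies
\begin{equation}\label{delta0}
  \delta(t)\searrow0\qquad\text{as }t\to\infty\,.
\end{equation}
Comparison with the constant solution $\tilde u_i=H$, $\tilde u_j=1/H$ in
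\eqref{order} also gives, for $H>0$,
\begin{equation}\label{tail}
  \int(u_i(t)-H)_+\,d\mu_i\le\int(u_{i0}-H)_+\,d\mu_i+\int(1/H-u_{j0})_+\,d\mu_j\,.
\end{equation}

\begin{thm}[Uniform exponential decay]\label{thm:uniform}
Let $\sigma>0$. Then there exist $c,\lambda>0$, depending only on
$\sigma,\chi_1,\chi_2$, and $n_1$, such that for every $p\in[1,\infty]$ and
every nonnegative $u_0\in X_p$ with $\sfm(u_0)=n_1-n_2$,
\[
  \|W(t)\|_p\le c\,e^{-\lambda t}\|W(0)\|_p\,,\qquad t\ge0\,.
\]
\end{thm}

The starting point is that the nonlinearity enters the equation for $W$ only
through a nonnegative absorption coefficient:
\begin{equation}\label{W-eq}
  Dw_i+(\sigma+\rho_j)w_i=(\sfK W)_i:=\sigma\av{w_i}-n_i\av{w_j}\,.
\end{equation}
Here $|(\sfK W)_i|\le C_0r$ and $\|\sfK W\|_q\le C_0\|W\|_q$. With
$\sfU=\operatorname{diag}(\sfU_1,\sfU_2)$ we have
\begin{equation}\label{Duhamel}
  W(t)=\sfU(t,s)W(s)+\int_s^t\sfU(t,\tau)\sfK W(\tau)\,d\tau\,.
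\end{equation}
For $s\ne0$ we introduce the kernels
\[
  \gamma_s^i(x)=|s|^{-d}\sum_{y\in\Z^d}\chi_i\Big(\frac{x+y}{s}\Big)\,,\qquad
  \gamma_s=\gamma_s^1+\gamma_s^2\,.
\]
They satisfy $\av{\phi(x-sv)}_i=(\gamma^i_s*\phi)(x)$ and
$\|\gamma_s\|_{L^1(\T^d)}=2$. The first step is to show that particles with at
least two collisions have an almost bounded distribution.

\begin{lem}\label{lem:smooth}
Let $W\in C([0,\infty);X_1)$ satisfy \eqref{Duhamel}, where $\rho_1,\rho_2$ may
be any nonnegative locally integrable functions, and let $1\le q\le\infty$. Then
\begin{equation}\label{growth}
  \|W(t+s)\|_q\le e^{C_0s}\|W(t)\|_q\,,\qquad s,t\ge0\,.
\end{equation}
For $S,\eps>0$ there is a decomposition $W(t+S)=V+V'+V''$ with
\begin{gather*}
  V=\sfU(t+S,t)W(t)+\int_t^{t+S}\sfU(t+S,s)\sfK\sfU(s,t)W(t)\,ds\,,\\
  \|V'\|_q\le\eps\|W(t)\|_q\,,\qquad \|V''\|_\infty\le C_{S,\eps}\|W(t)\|_1\,,
\end{gather*}
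where $C_{S,\eps}$ is independent of $W$, $\rho_1$, $\rho_2$, $t$, and $q$.
\end{lem}

\begin{proof}
The series obtained by iterating \eqref{Duhamel} converges in $X_1$. Since
$\sfU$ is a contraction in $X_q$, termwise estimation gives \eqref{growth}.
After one iteration, each component of $W(t+S)-V$ is seen to be bounded in
modulus by
\[
  C_0^2\int_t^{t+S}\int_t^s\big(\gamma_{s-\tau}*r(\tau)\big)
  \big(x-(t+S-s)v\big)\,d\tau\,ds\,.
\]
We insert $\gamma_s\le H+(\gamma_s-H)_+$ and use \eqref{growth}. The first part
is at most $C_SH\|W(t)\|_1$. The $L^q$-norm of the second is at most
$C_S\|W(t)\|_q\int_0^S\|(\gamma_s-H)_+\|_{L^1}\,ds$, and this integral tends to
zero as $H\to\infty$ by dominated convergence.
\end{proof}

\begin{lem}\label{lem:L1}
Let $\sigma>0$. Then there exists $c_1\in(0,1)$, depending only on
$\sigma,\chi_1,\chi_2,n_1$, such that $\delta(t+3)\le(1-c_1)\delta(t)$.
\end{lem}

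\begin{proof}
It suffices to consider $t=0$ and, by Theorem \ref{thm:exist}, bounded data.
Let $\sfP_i(t)$ be the semigroup of $D\phi=\sigma(\av{\phi}_i-\phi)$. It
preserves positivity, mass, and constants. There is $\beta\in(0,1]$ such that
\begin{equation}\label{Doeblin}
  \sfP_i(t)\phi\ge\beta\int\phi\,d\mu_i\qquad\text{for }\phi\ge0\,,\ t\ge1\,.
\end{equation}
Indeed, the term with three collisions in the Duhamel series of $\sfP_i(1)\phi$
is the integral over $0<s_1<s_2<s_3<1$ of
\[
  \sigma^3e^{-\sigma}\Big(\gamma^i_{s_3-s_2}*\gamma^i_{s_2-s_1}*
  \av{\phi(\cdot-s_1v,v)}_i\Big)\big(x-(1-s_3)v\big)\,.
\]
The convolution of two positive functions on $\T^d$ has a positive lower bound,
since after truncation of the factors it is continuous and positive. This proves
\eqref{Doeblin}. We now put $\bar n=n_1+n_2$, $M=\min_iM_i(0)$, and
$M_*=16(\bar n+2)/\beta$, and note that $|M_1-M_2|\le\bar n$ and
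$|\delta-M_1-M_2|\le\bar n$ at all times.

\emph{Case $M\ge M_*$.} We claim that $A(2)\ge\beta M/8$. Suppose the contrary.
The function
\[
  \sfP_i(t)u_{i0}+t-u_i(t)=\int_0^t\sfP_i(t-s)(\rho_ju_i)(s)\,ds
\]
is nonnegative and has integral $A(t)$. For $1\le t\le2$, \eqref{Doeblin} and
Chebyshev's inequality give $|\{\rho_i(t)<\beta M/2\}|\le1/4$ for both $i$.
Therefore $A(2)\ge\beta^2M^2/8\ge\beta M/8$, a contradiction. By \eqref{mass}
and $\delta(0)\le2M+2\bar n\le3M$,
\[
  \delta(2)\le\delta(0)+2\bar n+4-\frac{\beta M}4\le\delta(0)-\frac{\beta M}8
  \le\Big(1-\frac\beta{24}\Big)\delta(0)\,.
\]

\emph{Case $M<M_*$.} Now $M_1\le M_*+\bar n+2$ on $[0,2]$. For $1\le t\le2$,
\eqref{mild} gives $u_2(t)\ge\int_{t-1}^t\sfU_2(t,s)1\,ds$, and the right hand
side is at most one. Jensen's inequality implies
\begin{equation}\label{rho2-lower}
  \int_{\T^d}\min\{\rho_2(t),1\}\,dx\ge c_2:=e^{-\sigma-M_*-\bar n-2}\,,
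  \qquad 1\le t\le2\,.
\end{equation}
The pair $(g_1,g_2)=(w_1,-w_2)$ solves
\begin{align*}
  Dg_1&=\sigma(\av{g_1}-g_1)-\rho_2g_1+n_1\av{g_2}\,,\\
  Dg_2&=\sigma(\av{g_2}-g_2)-n_1g_2+u_2\av{g_1}\,.
\end{align*}
We regard this as a linear system with given bounded coefficients $u_2,\rho_2$.
It preserves positivity and the sum of the two masses. Consider a nonnegative
solution with initial masses $m_1,m_2$, and let
$J=\int_0^2\int\rho_2\av{g_1}\,dx\,dt$. For $1\le t\le2$ we have
\[
  g_1(t)\ge\beta m_1-\int_0^t\sfP_1(t-s)(\rho_2g_1)(s)\,ds\,,
\]
and the last integral has mass at most $J$. Multiplication by
$\min\{\rho_2,1\}$, integration, and \eqref{rho2-lower} give
$J\ge\beta c_2m_1-J$. From the second equation and \eqref{Doeblin},
\[
  g_2(3)\ge\beta e^{-3n_1}(m_2+J)\ge c_3(m_1+m_2)\,,\qquad
  c_3=\tfrac12\beta^2c_2e^{-3n_1}\,.
\]
Since $\sfm(W)=0$, the positive and the negative part of $(w_1,-w_2)(0)$ both
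have total mass $\delta(0)/2$. At time $3$ the second components of both
corresponding solutions are at least $c_3\delta(0)/2$. This common part cancels
in their difference, whence $\delta(3)\le(1-c_3)\delta(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
The damping factor in $\sfU(t,s)$ is at most $e^{-\sigma(t-s)}$. Lemma
\ref{lem:smooth} with $\eps=e^{-\sigma S}$ gives, for every $\sigma\ge0$,
\begin{equation}\label{step}
  \|W(t+S)\|_p\le(2+C_0S)e^{-\sigma S}\|W(t)\|_p+C_S\,\delta(t)\,.
\end{equation}
For $\sigma>0$ we choose $S$ such that the first coefficient is at most $1/2$.
By Lemma \ref{lem:L1}, $\delta(t)\le(1-c_1)^{t/3-1}\|W(0)\|_p$. Iteration of
\eqref{step}, with \eqref{growth} for intermediate times, completes the proof.
\end{proof}

\section{The optimal decay rate}\label{sec:rate}

From now on $\sigma\ge0$, and we make the additional assumption
\begin{equation}\tag{$B$}\label{B}
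  \chi_i\text{ is continuous}\,,\qquad\chi_i(v)\le C(1+|v|)^{-d-1}\,.
\end{equation}
It implies the dispersion estimate
\begin{equation}\label{disp}
  \|\gamma_s\|_{L^\infty}\le C(1+|s|^{-d})\,.
\end{equation}
The linearized problem is \eqref{W-eq} with $\rho_j$ replaced by $n_j$. Its
semigroup is denoted by $e^{t\sfL}$, and its dispersion relation is
\begin{equation}\label{dispersion}
  (1-\sigma\theta_1)(1-\sigma\theta_2)=\theta_1\theta_2\,,\qquad
  \theta_i(z,\xi)=\int_{\R^d}
  \frac{\chi_i\,dv}{z+\sigma+n_j+2\pi\mathrm{i}\,\xi\cdot v}\,.
\end{equation}
The \emph{spectral gap} is
\[
  \lambda_0=\inf\Big(\{a\}\cup\big\{-\Re z:\ z\ne0,\ \Re z>-a,\
  \text{\eqref{dispersion} holds for some }\xi\in\Z^d\big\}\Big)\,.
\]
For $1\le q\le p\le\infty$, let $\Lambda(p,q)$ be the supremum of all
$\lambda\in\R$ such that $\|W(t)\|_q=O(e^{-\lambda t})$ as $t\to\infty$ for every
nonnegative $u_0\in X_p$ with $\sfm(u_0)=n_1-n_2$. For $d\ge2$ we define
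\begin{gather*}
  p_d=\max\Big\{\frac{2d}{d+1},\,d-1\Big\}\,,\qquad
  \alpha_1=\frac2p-\frac{d+1}d\,,\qquad \alpha_2=\frac{d-1}{dp}-\frac1d\,,\\
  \nu_*=\sup\{\nu\ge0:\ \alpha_1\nu\le\sigma,\ \alpha_2\nu\le a\}\in[0,\infty]\,.
\end{gather*}
Note that $\max\{\alpha_1,\alpha_2\}$ has the sign of $p_d-p$.

\begin{thm}[Optimal decay rate]\label{thm:rate}
Let $\sigma\ge0$, let \eqref{B} hold, and let $1\le q\le p\le\infty$. Then
$\lambda_0>0$ and, with the convention $\infty\cdot0=0$,
\begin{equation}\label{formula}
  \Lambda(p,q)=\begin{cases}
  \lambda_0 & \text{if } d=1\text{ or }p>p_d\,,\\[1mm]
  \min\Big\{\lambda_0,\ \sigma+2\nu_*\Big(\dfrac1q-\dfrac1p\Big)\Big\}
  & \text{if } d\ge2\text{ and }p\le p_d\,.
  \end{cases}
\end{equation}
\end{thm}

In particular, $\Lambda(2,2)=\lambda_0$ for $d\le2$, and
$\Lambda(2,2)=\min\{\lambda_0,\sigma\}$ for $d\ge3$. Both alternatives in the
minimum occur. The root $z=-n_1-n_2$ for $\xi=0$ shows $\lambda_0\le n_1+n_2$,
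so that $\Lambda\equiv\lambda_0$ for $\sigma\ge n_1+n_2$. On the other hand,
the scattering is a bounded perturbation of size $O(\sigma)$, so that
$\sigma<\lambda_0$ for small $\sigma$ by Lemma \ref{lem:lin} below. In contrast
to Theorem \ref{thm:uniform}, the prefactor may now depend on the solution. No
claim is made for the endpoint $\lambda=\Lambda(p,q)$.

In this section the inequality ``$\ge$'' in \eqref{formula} is proven, starting
with the linearized problem. Let $Y=\{W\in X_1:\sfm(W)=0\}$. This invariant
subspace is complemented by the steady state $\Phi=(n_1,-n_2)/(n_1+n_2)$, which
satisfies $\sfm(\Phi)=\|\Phi\|_1=1$.

\begin{lem}\label{lem:lin}
We have $\lambda_0>0$. For $\lambda<\lambda_0$, $q\in\{1,\infty\}$, and
$W\in Y$,
\[
  \|e^{t\sfL}W\|_q\le C_\lambda e^{-\lambda t}\|W\|_q\,.
\]
If $\lambda_0<a$, there exist $z$ with $\Re z=-\lambda_0$ and a nonzero bounded
complex-valued linear functional $y$ on $Y$ with $y(e^{t\sfL}W)=e^{zt}y(W)$.
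\end{lem}

\begin{proof}
By Lemma \ref{lem:smooth}, $e^{S\sfL}=\mathsf V+\mathsf R$ on $X_1$, where
$\|\mathsf V\|\le(1+C_0S)e^{-aS}$ and $\mathsf R$ maps the unit ball to a
uniformly integrable set. Thus $\mathsf R$ is weakly compact. The product of two
weakly compact operators on an $L^1$-space is compact \cite[Section VI.8]{DS}.
Hence $(\mathsf V+\mathsf R)^l$ differs from a compact operator by at most
$\|\mathsf V\|^l+l\|\mathsf V\|^{l-1}\|\mathsf R\|$, and the essential spectral
radius of $e^{S\sfL}$ is at most $\|\mathsf V\|$. Letting $S\to\infty$, we see
that the essential growth bound is at most $-a$.

We use \cite[Corollary IV.2.11]{EN} on $Y$: the growth bound of a strongly
continuous semigroup is the maximum of the essential growth bound and the
spectral bound, and every closed right half plane beyond the essential growth
bound contains only finitely many spectral values, with a spectral projection of
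finite rank.

It remains to identify the eigenvalues $z$ in $Y$ with $\Re z>-a$. Each nonzero
Fourier mode of an eigenfunction is again an eigenfunction in $Y$. It has the
form
\[
  w_i=\frac{(\sigma b_i-n_ib_j)\,e^{2\pi\mathrm i\xi\cdot x}}
  {z+\sigma+n_j+2\pi\mathrm i\,\xi\cdot v}\,,\qquad
  b_i=\theta_i(\sigma b_i-n_ib_j)\,,
\]
and is therefore bounded. Such a nonzero mode exists in $X_1$ if and only if
\eqref{dispersion} holds, and for $z\ne0$ it lies in $Y$. Testing the eigenvalue
equation with $\overline{w_i}/n_i$ gives
\[
  \Re z\sum_i\int\frac{|w_i|^2}{n_i}\,d\mu_i
  \le-\iiint|n_2w_1+n_1w_2'|^2\chi_1\chi_2'\,dv'\,dv\,dx\,.
\]
If $\Re z\ge0$, then $W=\psi(x)\Phi$ with $z\psi+v\cdot\nabla_x\psi=0$. Hence
$\psi$ is constant, and $W\in Y$ forces $W=0$. This proves all assertions except
the estimate for $q=\infty$. The latter follows from the estimate for $q=1$ by
iterating \eqref{step} with large $S$, since for the linearized problem
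\eqref{step} holds with $a$ in place of $\sigma$.
\end{proof}

The nonlinear problem differs from the linearized one in that the absorption
coefficient $\sigma+\rho_j$ can be smaller than $a$. To measure this effect we
fix a solution and $\eta\in(0,1/4)$, on which constants may depend, and define
the \emph{depleted set}
\[
  E_t=\{x\in\T^d:\ \rho_i(x,t)<n_i-\eta\ \text{ for some }i\}\,.
\]
For integers $k\ge0$, let $e_k\in[0,1]$ be the smallest number such that
$|E_t|\le e_k$ for all $t\in[k,k+1]$ outside a set of measure at most $\eta$.
Since $|E_t|\le\delta(t)/\eta$, we have $e_k\to0$. The \emph{shielded
characteristics} and their states at time $t$ are
\begin{gather*}
  Z_k=\big\{(x,v)\in\Omega:\ |\{s\in[k,k+1]:x+sv\in E_s\}|>4\eta\big\}\,,\\
  Z_k^t=\{(x+tv,v):(x,v)\in Z_k\}\,.
\end{gather*}
With $C_1=1+4C_0$, the other characteristics satisfy
\begin{equation}\label{unshielded}
  \int_k^{k+1}(n_i-\rho_i)_+(x+sv,s)\,ds\le C_1\eta\,,\qquad
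  (x,v)\notin Z_k\,,\quad i=1,2\,.
\end{equation}
A shielded characteristic visits the depleted set at two separate times. This is
the origin of the factor $2$ in \eqref{formula}.

\begin{lem}\label{lem:lines}
For all $k$, $t$, and $x$ we have $\av{\one_{Z_k^t}}_i(x)\le Ce_k$ and
$\mu_i(Z_k)\le Ce_k^2$.
\end{lem}

\begin{proof}
Let $I=\{s\in[k,k+1]:|E_s|\le e_k\}$. If $(x,v)\in Z_k^t$, then
$x-(t-s)v\in E_s$ for a set of times $s\in I$ with $|s-t|\ge\eta$, whose measure
is at least $\eta$. By \eqref{disp},
\[
  \av{\one_{Z_k^t}}_i\le\frac1\eta\int_{I\cap\{|s-t|\ge\eta\}}
  \|\gamma_{t-s}\|_{L^\infty}|E_s|\,ds\le Ce_k\,.
\]
In the same way,
$\mu_i(Z_k)\le\eta^{-1}\int_I\int_{E_t}\av{\one_{Z_k^t}}_i\,dx\,dt\le Ce_k^2$.
\end{proof}

The next lemma shows that shielding is the only obstacle to decay at the
linearized rate. We shall use \eqref{W-eq} in the form
\begin{equation}\label{lin-Duhamel}
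  W(t)=e^{t\sfL}W(0)+\int_0^te^{(t-s)\sfL}\sfQ(W(s))\,ds\,,\qquad
  \sfQ(W)_i=-\av{w_j}w_i\,,
\end{equation}
for bounded solutions. Here $\sfm(\sfQ(W))=0$ and
$\|\sfQ(W)\|_q\le\|W\|_\infty\|W\|_q$.

\begin{lem}\label{lem:transfer}
Let $u_0\in X_q$ and $0<\lambda<\lambda_0$. Then
$\|W(t)\|_q=O(e^{-\lambda t})$ in each of the following cases:
\begin{itemize}
\item[(a)] $\lambda<\sigma$;
\item[(b)] for every sufficiently small $\eta$, the set $Z_k$ is null for all
large $k$;
\item[(c)] $q<\infty$ and, for every sufficiently small $\eta$ and every integer
$l\ge0$,
\[
  \|\one_{Z_{k+l}^k}W(k)\|_q=O(e^{-\lambda k})+o(\delta(k-1))
  \qquad\text{as }k\to\infty\,.
\]
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1: the bounded part.} Given $t$ and $\eps_0>0$, let $B$ be obtained
by truncating the components of $W(t)$ at $\pm\eps_0$. Then $(n_1,n_2)+B\ge0$,
$\|B\|_1\le\delta(t)$, and $|\sfm(B)|\le\|W(t)-B\|_1$. Let $(n_1,n_2)+\tilde W$
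be the solution with datum $(n_1,n_2)+B$. The derivations of \eqref{growth} and
\eqref{lin-Duhamel} only use $n_1n_2=1$, so they apply to $\tilde W$. Splitting
$B=(B-\sfm(B)\Phi)+\sfm(B)\Phi$, we get for $\lambda<\lambda'<\lambda_0$
\[
  \|\tilde W(T)\|_1\le\big(2C_{\lambda'}e^{-\lambda'T}+C_T\eps_0\big)\delta(t)
  +\|W(t)-B\|_1\,.
\]
We fix first a large integer $T$ and then a small $\eps_0$. The contraction
property gives
\begin{equation}\label{trunc}
  \delta(t+T)\le\tfrac14e^{-\lambda T}\delta(t)+2\|W(t)-B\|_1\,.
\end{equation}

\emph{Step 2: the unbounded part.} Let $a'=\sigma$ in case (a), and $a'=a$
otherwise. Since $\lambda<a'$, there is an integer $S\ge1$ with
\[
  9(1+C_0S)e^{-a'S}\le\tfrac18e^{-\lambda(S+T)}\,.
\]
We take $\eta\le1/(C_1S)$ small. Let $\Delta_k$ stand for any term of the form
$O(e^{-\lambda k})+o(\delta(k-1))$. We claim that for large $k$,
$k\le s\le k+S$, $\tilde q\in\{1,q\}$, and $\Psi$ independent of $v$,
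\begin{align*}
  \|\sfU(s,k)W(k)\|_{\tilde q}&\le3e^{-a'(s-k)}\|W(k)\|_{\tilde q}+\Delta_k\,,\\
  \|\sfU(k+S,s)\Psi\|_{\tilde q}&\le3e^{-a'(k+S-s)}\|\Psi\|_{\tilde q}\,.
\end{align*}
In case (a) this is clear. Outside $Z_k\cup\dots\cup Z_{k+S-1}$, the damping
factor for a subinterval of $[k,k+S]$ of length $\tau$ is at most $e^{1-a\tau}$,
by \eqref{unshielded}. This settles case (b), and the first inequality in case
(c). For the second, Lemma \ref{lem:lines} bounds the contribution of the
shielded characteristics by
$(C\sum_{l<S}e_{k+l})^{1/\tilde q}\|\Psi\|_{\tilde q}=o(1)\|\Psi\|_{\tilde q}$.

The range of $\sfK$ consists of functions independent of $v$. Lemma
\ref{lem:smooth} with $t=k$ and $\eps=e^{-a'S}$ therefore gives
$W(k+S)=V+V'+V''$ with
\begin{equation}\label{rough}
  \|V+V'\|_{\tilde q}\le\tfrac18e^{-\lambda(S+T)}\|W(k)\|_{\tilde q}+\Delta_k\,,
  \qquad\|V''\|_\infty\le C\delta(k)\,.
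\end{equation}

\emph{Step 3: iteration.} By \eqref{delta0}, $\|V''\|_\infty\le\eps_0$ for large
$k$. In \eqref{trunc} with $t=k+S$ we then have $\|W(t)-B\|_1\le\|V+V'\|_1$.
For $y_k=e^{\lambda k}\delta(k)$ and large $k$ it follows that
\[
  y_{k+S+T}\le\tfrac14(y_{k+S}+y_k+y_{k-1})+C\,.
\]
Thus $y_k$ is bounded. Now \eqref{rough} yields
$\|W(k+S)\|_q\le\frac18e^{-\lambda S}\|W(k)\|_q+O(e^{-\lambda k})$, and the result
follows by iteration and \eqref{growth}.
\end{proof}

It remains to estimate the depleted set. At large times, depletion can only be
caused by a recent concentration of $r$. Functions are extended by zero to
negative times, and we write
\[
  \sfI_h\phi(t)=C_0\int_0^h\gamma_s*\phi(t-s)\,ds\,.
\]

\begin{lem}\label{lem:potential}
If $d=1$, then $Z_k$ is null for all large $k$. If $d\ge2$, let
$1\le\ell<\infty$, $\alpha=1/\ell-1/d\ne0$, and suppose that $r\le C'+\phi$ with
a constant $C'\ge0$ and a function $\phi(x,t)\ge0$. Put
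$J_k=\int_{k-1}^{k+1}\|\phi(t)\|_{L^\ell}\,dt$. Then for all large $k$
\[
  e_k^\alpha\le CJ_k\quad\text{if }\alpha>0\,,\qquad\qquad
  e_k=0\quad\text{if }\alpha<0\text{ and }J_k\le1/C\,,
\]
where $C$ is independent of $C'$ and $\phi$.
\end{lem}

\begin{proof}
We write \eqref{W-eq} as $Dw_i+(\sigma+n_j)w_i=\sigma\av{w_i}-u_i\av{w_j}$. Where
$w_i<0$, we have $0\le u_i<n_i$, and the right hand side is bounded in modulus
by $C_0r$. Therefore
\[
  (w_i)_-\le\min\Big\{n_i,\ n_ie^{-at}+C_0\int_0^te^{-as}r(x-sv,t-s)\,ds\Big\}\,.
\]
By \eqref{disp}, the velocity average of the part $s\ge1$ of the integral is at
most $C\int_1^te^{-as}\delta(t-s)\,ds$, which tends to zero. Thus, uniformly in
$x$ as $t\to\infty$,
\begin{equation}\label{depletion}
  (n_i-\rho_i)_+\le o(1)+
  \Big\langle\min\Big\{n_i,\,C_0\int_0^1r(x-sv,t-s)\,ds\Big\}\Big\rangle_i
  \le o(1)+\sfI_1r\,.
\end{equation}

For $d=1$, the substitution $\tau=t-s$, followed by integration in $s$, gives
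\[
  \int_k^{k+1}\int_0^1r(x_0+tv_0-sv,t-s)\,ds\,dt
  \le2\big(1+|v-v_0|^{-1}\big)\,\delta(k-1)\,.
\]
Since $\chi_i$ is bounded, the first inequality in \eqref{depletion} shows that
$\int_k^{k+1}(n_i-\rho_i)_+(x_0+tv_0,t)\,dt\to0$ uniformly in $(x_0,v_0)$. On
$Z_k$ the sum of these two integrals exceeds $4\eta^2$, which proves the first
assertion.

Let $d\ge2$. We have
\[
  \sfI_1\min\{r,C'\}(t)\le
  C_0\int_0^1\min\{2C',\|\gamma_s\|_{L^\infty}\delta(t-1)\}\,ds\to0\,.
\]
Hence \eqref{depletion} gives $E_t\subset\{\sfI_1\phi(t)>\eta/2\}$ for large
$t$. By the Hardy--Littlewood maximal inequality, all $t\in[k,k+1]$ outside a set
of measure $\eta$ satisfy
\[
  \int_0^h\|\phi(t-s)\|_{L^\ell}\,ds\le ChJ_k\qquad\text{for all }h\in(0,1]\,.
\]
Fix such a $t$. By \eqref{disp} and H\"older's inequality,
$\|\gamma_s*\psi\|_{L^\infty}\le Cs^{-1-d\alpha}\|\psi\|_{L^\ell}$ for
$0<s\le1$. If $\alpha<0$, summation over dyadic intervals gives
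$\sfI_1\phi(t)\le CJ_k$, so that $|E_t|=0$ for small $J_k$. If $\alpha>0$, it
gives
\[
  (\sfI_1-\sfI_h)\phi(t)\le C_2h^{-d\alpha}J_k\,,\qquad\text{while}\qquad
  \|\sfI_h\phi(t)\|_{L^\ell}\le ChJ_k\,.
\]
We may assume $0<J_k<\infty$ and define $h$ by $C_2h^{-d\alpha}J_k=\eta/4$. If
$h\le1$, Chebyshev's inequality yields $|E_t|\le C(hJ_k)^\ell\le Ch^d$. For
$h>1$ the bound $|E_t|\le h^d$ is trivial. Thus $|E_t|^\alpha\le CJ_k$.
\end{proof}

Concentration is limited by the dispersion of the free transport
$(\sfT_t\psi)(x,v)=\psi(x-tv,v)$. The following lemma is a local version of the
estimates of \cite{CP}, with the same proof.

\begin{lem}\label{lem:Strichartz}
Let $1\le b<(d+1)/d$ and $\psi\ge0$. Then
\[
  \int_k^{k+1}\|\av{\sfT_t\psi}_i\|^b_{L^{b/(2-b)}}\,dt
  \le C\|\psi\|^b_{L^b(\mu_i)}\,.
\]
\end{lem}

\begin{proof}
Velocity norms are taken with respect to $\chi_i\,dv$. The group $\sfT_t$ is
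unitary on $L^2(\mu_i)$. For $|t|\le1$, \eqref{disp} bounds its norm from
$L^1_xL^\infty_v$ to $L^\infty_xL^1_v$ by $C|t|^{-d}$. Let $P=2/(2-b)$ and
$P'=2/b$. By interpolation, the norm from $L^{P'}_xL^P_v$ to $L^P_xL^{P'}_v$ is
at most $C|t|^{-d(b-1)}$, which is integrable on $(-1,1)$. By Young's
inequality,
\[
  \Big\|\int_k^{k+1}\sfT_{-t}G(t)\,dt\Big\|_{L^2(\mu_i)}^2
  =\iint\big(\sfT_{t-s}G(s),G(t)\big)_{L^2(\mu_i)}\,ds\,dt
  \le C\int_k^{k+1}\|G(t)\|^2_{L^{P'}_xL^P_v}\,dt\,.
\]
The dual estimate is
$\int_k^{k+1}\|\sfT_tg\|^2_{L^P_xL^{P'}_v}\,dt\le C\|g\|^2_{L^2(\mu_i)}$, and we
take $g=\psi^{b/2}$.
\end{proof}

Concentrations produce depletion, and depletion slows down the decay of
concentrations. The next lemma closes this loop.

\begin{lem}\label{lem:ek}
Let $d\ge2$, $p<\infty$, $u_0\in X_p$, and $\int_0^\infty\delta\,dt<\infty$. If
$p>p_d$, then $e_k=0$ for all large $k$. If $p\le p_d$ and $0<\nu<\nu_*$, then
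$e_k=O(e^{-\nu k})$ for every sufficiently small $\eta$.
\end{lem}

\begin{proof}
For $1\le b\le p$ with $b<(d+1)/d$ we set
\[
  \ell=\frac p{2-b}\,,\qquad\alpha=\frac1\ell-\frac1d\,,\qquad
  \kappa=1-\frac bp=\alpha-\alpha_1\,.
\]
The infimum of $\alpha$ over these $b$ is $\max\{\alpha_1,\alpha_2\}$, and
$\alpha=1/p-1/d$ for $b=1$. If $p>p_d$, we choose $b$ with $\alpha<0$ and put
$\omega=0$. If $p\le p_d$, then $p<d$ and $\nu\max\{\alpha_1,\alpha_2\}<a$. In
this case we choose $b$ with $\alpha>0$ and $\omega:=\alpha\nu<a$. We also fix
$h\in(0,1]$ with $2C_0he^\omega\le1/2$.

Given $\eps>0$, we have $|w_i(0)|\le H+\psi_i$ with a constant $H$,
$\psi_i\ge0$, and $\|\psi_i\|_{L^p(\mu_i)}\le\eps$. In the following, $C$ is
independent of $\eps$. Let $g(t)=\sum_i\av{\sfU_i(t,0)\psi_i}$. From
\eqref{Duhamel},
\[
  r(t)\le2H+g(t)+C_0\int_0^t\gamma_s*r(t-s)\,ds\le\frac{C'}2+g(t)+\sfI_hr(t)
\]
for some constant $C'$, because the part $s>h$ of the integral is bounded by
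$C\int_0^\infty\delta\,dt$. The operator $\sfI_h$ has norm at most $1/2$ on
$L^\infty_tL^1_x$, on $L^\infty_{t,x}$, and with respect to each of the
seminorms
\[
  [g]_N=\sup_{t\le N}\,e^{\omega t}\int_t^{t+1}\|g(s)\|_{L^\ell}\,ds\,,
  \qquad N\in\mathbb N\,.
\]
Iteration gives $r\le C'+\phi$ with $\phi=\sum_{l\ge0}\sfI_h^lg$ and
$[\phi]_N\le2[g]_N$. Lemma \ref{lem:potential} therefore applies with
\begin{equation}\label{Jk}
  J_k\le Ce^{-\omega k}[g]_N\,,\qquad k\le N\,.
\end{equation}
Let $G_i(t)=\av{\sfT_t\psi_i^{p/b}}^{b/p}$. Lemma \ref{lem:Strichartz}, H\"older's
inequality in $v$, and Lemma \ref{lem:lines} give
\begin{equation}\label{Gi}
  \int_k^{k+1}\|G_i\|_{L^\ell}\,dt\le C\eps\,,\qquad
  \av{\sfT_t\psi_i}\le G_i(t)\,,\qquad
  \av{\one_{Z_l^t}\sfT_t\psi_i}\le Ce_l^\kappa\,G_i(t)\,,
\end{equation}
where $0^0=1$. For $p>p_d$ the first two estimates imply $[g]_N\le C\eps$. With
$\eps$ small, \eqref{Jk} and Lemma \ref{lem:potential} prove the claim.

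Now let $p\le p_d$, and let $\eta$ be so small that $a':=a-C_1\eta>\omega$. For
$t\in[k,k+1]$ we classify the characteristics by the last index $l\le k$, if
any, for which they belong to $Z_l$. By \eqref{unshielded}, the damping factor
in $\sfU_i(t,0)$ is at most
\[
  e^{-a'k}+C\sum_{l=0}^ke^{-\sigma l-a'(k-l)}\one_{Z_l^t}\,.
\]
With \eqref{Gi} we obtain
\begin{equation}\label{g-est}
  \int_k^{k+1}\|g\|_{L^\ell}\,dt\le
  C\eps\Big(e^{-a'k}+\sum_{l=0}^ke^{-a'(k-l)}e^{-\sigma l}e_l^\kappa\Big)\,.
\end{equation}
Let $Q_N=\max_{l\le N}e^{\nu l}e_l$ and $\kappa'=\min\{\kappa,\alpha\}$. We have
$e_l\le1$ and $(\alpha-\kappa')\nu=(\alpha_1)_+\nu\le\sigma$. Hence, for
$l\le N$,
\[
  e^{-\sigma l}e_l^\kappa\le e^{-(\sigma+\kappa'\nu)l}Q_N^{\kappa'}
  \le e^{-\omega l}(1+Q_N^\alpha)\,.
\]
Since $a'>\omega$, \eqref{g-est} implies $[g]_N\le C\eps(1+Q_N^\alpha)$. By
\eqref{Jk} and Lemma \ref{lem:potential} there is $k_0=k_0(\eps)$ such that
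\[
  (e^{\nu k}e_k)^\alpha\le C\eps(1+Q_N^\alpha)\,,\qquad k_0\le k\le N\,.
\]
Choosing $C\eps\le1/2$, we conclude that $Q_N\le\max\{Q_{k_0},1\}$ for all $N$.
\end{proof}

\begin{proof}[Proof of ``$\ge$'' in Theorem \ref{thm:rate}]
For $d=1$, Lemmas \ref{lem:potential} and \ref{lem:transfer}(b) suffice. Let
$d\ge2$ and $u_0\in X_p$. We first note that
\begin{equation}\label{basic}
  \|W(t)\|_p=O(e^{-\sigma't})\qquad\text{for every real }
  \sigma'<\min\{\sigma,\lambda_0\}\,.
\end{equation}
For $\sigma>0$ this is Lemma \ref{lem:transfer}(a). For $\sigma=0$ it follows by
iterating \eqref{step} with large $S$. This settles the case $\sigma=0$,
$p<2d/(d+1)$, in which $\nu_*=0$.

In all other cases $\delta$ is integrable. For $\sigma>0$ this is contained in
\eqref{basic}. For $p\ge2d/(d+1)$, \eqref{tail} gives, uniformly in time,
\[
  \int(u_i-H)_+\,d\mu_i\le\int(u_{i0}-H)_+\,d\mu_i+\frac1H
  =o\big(H^{-\frac{d-1}{d+1}}\big)\qquad\text{as }H\to\infty\,.
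\]
We abbreviate $\delta_k=\delta(k-1)$, which may be assumed positive. Lemma
\ref{lem:potential} with $\phi=r$, $\ell=1$, and Lemma \ref{lem:lines} show that
$\mu_i(Z_{k+l})\le C\delta_k^{2d/(d-1)}$ for large $k$. We use
$|w_i|\le H+(u_i-H)_+$ with $H=\eps\delta_k^{-(d+1)/(d-1)}\to\infty$ and obtain
\[
  \|\one_{Z^k_{k+l}}W(k)\|_1\le C\eps\delta_k+o(\delta_k)\,.
\]
Since $\eps>0$ is arbitrary, Lemma \ref{lem:transfer}(c) applies with $q=1$, and
$\delta$ decays exponentially.

Lemma \ref{lem:ek} is now available. If $p>p_d$, we apply it with a finite
exponent in $(p_d,p]$ and conclude by Lemmas \ref{lem:lines} and
\ref{lem:transfer}(b). Let $p\le p_d$. If $q=p$ or $\lambda_0\le\sigma$, the
result is \eqref{basic}. Otherwise, for $\sigma'<\sigma$, $0<\nu<\nu_*$, and
small $\eta$, H\"older's inequality and Lemma \ref{lem:lines} give
\[
  \|\one_{Z^k_{k+l}}W(k)\|_q\le Ce_{k+l}^{2(1/q-1/p)}\|W(k)\|_p
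  =O\big(e^{-(\sigma'+2\nu(1/q-1/p))k}\big)\,.
\]
Lemma \ref{lem:transfer}(c) completes the proof.
\end{proof}

\section{Slowly decaying solutions}\label{sec:slow}

This section is devoted to the inequality ``$\le$'' in \eqref{formula}. We number
the species such that $n_2\le n_1$, i.e., $a=\sigma+n_2$. The bound
$\Lambda\le\lambda_0$ is already enforced by data of the type considered in
\cite{FPS}.

\begin{lem}\label{lem:gap}
There is a solution, with $u_{10},u_{20}$ bounded above and below by positive
constants, such that $\delta(t)\ge ce^{-\lambda_0t}$ with $c>0$.
\end{lem}

\begin{proof}
If $\lambda_0=a$, we take the exact solution $W=(e^{-at}\psi(v),0)$, where
$\psi\ne0$, $\av{\psi}_1=0$, and $|\psi|\le n_1/2$. Otherwise let $z,y$ be as in
Lemma \ref{lem:lin}. We choose a bounded real $B\in Y$ with $y(B)\ne0$ and set
$W(0)=\eps B$. Let $\lambda=3\lambda_0/4$. By \eqref{lin-Duhamel} and Lemma
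\ref{lem:lin}, the locally bounded function $g(t)=e^{\lambda t}\|W(t)\|_\infty$
satisfies $g(t)\le C\eps+C\int_0^te^{-\lambda s}g(s)^2\,ds$. Hence $g\le2C\eps$
for small $\eps$. Since $2\lambda>\lambda_0$,
\[
  e^{-zt}y(W(t))=\eps y(B)+\int_0^te^{-zs}y\big(\sfQ(W(s))\big)\,ds
  =\eps y(B)+O(\eps^2)
\]
uniformly in $t$, which proves the claim.
\end{proof}

The remaining examples rely on shielding. Let $\eta\in(0,1/4)$,
$\bar\rho=n_2+\eta$, and $\sigma_\eta=\sigma+(\bar\rho+1)\eta$. For $x\in\T^d$,
$|x|$ denotes the distance to the origin. The following lemma says that the
second species cannot cross a thick layer of the first.

\begin{lem}\label{lem:shield}
There exist $R_0\in(0,\eta]$ and $\Gamma>0$ such that the following holds for
all solutions with $u_2\le\bar\rho$. Let $0<s\le\min\{R_0,t\}$, and let
$\psi\ge0$ be nonincreasing with $\int_0^s\psi\ge\Gamma$. If
$\rho_1(y,\tau)\ge\psi(|y-x|)$ for $|y-x|<s$ and $t-s\le\tau\le t$, then
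$\rho_2(x,t)\le\eta$.
\end{lem}

\begin{proof}
Choose $v_*\ge1$ with $\bar\rho\int_{|v|>v_*}\chi_2\,dv\le\eta/3$. For
$|v|\le v_*$, integration of \eqref{u-eq} over $[t-s/v_*,t]$ gives
\[
  u_2(x,v,t)\le\bar\rho\exp\Big(-\int_0^{s/v_*}\psi(v_*\tau)\,d\tau\Big)
  +(1+\sigma\bar\rho)s
  \le\bar\rho\,e^{-\Gamma/v_*}+(1+\sigma\bar\rho)R_0\,.
\]
This is at most $2\eta/3$ for large $\Gamma$ and small $R_0$.
\end{proof}

\begin{proof}[Proof of ``$\le$'' in Theorem \ref{thm:rate}]
By Lemma \ref{lem:gap} it remains to prove
$\Lambda\le\sigma+2\nu_*(1/q-1/p)$ for $d\ge2$ and $p\le p_d$. For every large
integer $T$ we shall define $\phi_T\ge0$ with
$\|\phi_T\|_{L^p(\mu_1)}\le2T^{-2}$. We consider the datum
\[
  u_{10}=n_1+\sum_{T\ge T_0}\phi_T\,,\qquad
  u_{20}=n_2+\sum_{T\ge T_0}\int\phi_T\,d\mu_1\,.
\]
It lies in $X_p$ and has the equilibrium $(n_1,n_2)$. For large $T_0$ we have
$u_{20}\le\bar\rho$, and $u_{10}\ge1/\bar\rho$ always holds. Thus
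$u_2\le\bar\rho$ at all times, by \eqref{tail}. Below we only use this bound,
$u_{10}\ge\phi_T$, and $u_1(t)\ge\sfU_1(t,s)u_1(s)$, so the different values of
$T$ can be treated separately.

For $R=R(T)\le R_0$ with $(3T+1)R<1/2$, let
\[
  B_k=\{|x|<(3(T-k)+1)R,\ |v|<R\}\,,\qquad k=0,\dots,T\,.
\]
We take $\phi_T=H\one_{B_0}+\zeta_T$, where
\[
  H=T^{-2}\mu_1(B_0)^{-1/p}\ge cT^{-2-d}R^{-2d/p}\,,\qquad
  \zeta_T\ge0\,,\qquad\|\zeta_T\|_{L^p(\mu_1)}\le T^{-2}\,.
\]
The radius $R$ and the shield $\zeta_T$ will be chosen such that
\begin{equation}\label{goal}
  u_1(T)\ge He^{-\sigma_\eta T}\ge2n_1\qquad\text{on }B_T\,.
\end{equation}
Since $\mu_1(B_T)\ge cR^{2d}$ by \eqref{B} and the positivity of $\chi_1$, this
implies
\begin{equation}\label{lower}
  \|W(T)\|_q\ge c\,T^{-2-d}\,e^{-\sigma_\eta T}R^{2d(1/q-1/p)}\,.
\end{equation}

If $p<p_d$, then $\nu_*<\infty$. We take $\nu>\nu_*$ and $R=e^{-\nu T/d}$. For
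small $\eta$ we have $\alpha_1\nu>\sigma_\eta$ or $\alpha_2\nu>a+\eta$, and also
$2\nu/p>\sigma_\eta$. The last inequality gives the second part of \eqref{goal}
for large $T$. The first part is proven in Cases 1 and 2 below. Then
\eqref{lower} shows $\Lambda\le\sigma_\eta+2\nu(1/q-1/p)$, and we let $\eta\to0$
and $\nu\to\nu_*$. If $p=p_d$, then $\nu_*=\infty$, and only $q=p$ has to be
considered. Here \eqref{lower} gives $\Lambda\le\sigma_\eta$ for any choice of
$R$, and \eqref{goal} is proven in Case 3.

\emph{Case 1: $\alpha_1\nu>\sigma_\eta$. The cloud shields itself.} We take
$\zeta_T=0$ and show by induction that $u_1(k)\ge He^{-\sigma_\eta k}$ on $B_k$.
Let this hold for some $k<T$, and put $\varrho=(3(T-k)+1)R$. For $t\in[k,k+1]$
and $|y|<\varrho-R$, the velocities $|v|<R$ and the bound $\rho_2\le\bar\rho$
give
\[
  \rho_1(y,t)\ge cR^dHe^{-\sigma_\eta T}
  \ge\frac cR\,T^{-2-d}e^{(\alpha_1\nu-\sigma_\eta)T}\ge\frac\Gamma R
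\]
for large $T$. By Lemma \ref{lem:shield} with $s=R$, we have $\rho_2\le\eta$ for
$|x|<\varrho-2R$ and $t\in[k+R,k+1]$. A characteristic lying in $B_{k+1}$ at time
$k+1$ stays in $|x|<\varrho-2R$ during $[k,k+1]$, and lies in $B_k$ at time $k$.
The integral of $\rho_2$ along it is at most
$\bar\rho R+\eta\le(\bar\rho+1)\eta$, which completes the induction.

In the other two cases it suffices to achieve
\begin{equation}\label{tube}
  \rho_2(x,t)\le\eta\qquad\text{for }|x|<(T+1)R\,,\quad \eta\le t\le T\,.
\end{equation}
Indeed, a characteristic lying in $B_T$ at time $T$ starts in $B_0$ and stays in
$|x|<(T+1)R$. The shields consist of particles aimed at the origin. For $s<1/2$
and $0<s\le\omega\le1$, let
\[
  \zeta_{s,\omega}=\frac1{s\omega^d}\,
  \one\big\{|v|<\omega,\ |x+tv|<s\text{ for some }t\in[0,T]\big\}\,.
\]
The set in this definition has measure at most $CTs^{d-1}\omega^{d+1}$, so that
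\begin{equation}\label{zeta-norm}
  \|\zeta_{s,s}\|_{L^p(\mu_1)}\le C_3Ts^{d\alpha_1}\,,\qquad
  \|\zeta_{s,1}\|_{L^p(\mu_1)}\le C_3Ts^{d\alpha_2}\,.
\end{equation}
Since $\sigma+\rho_2\le a+\eta$, the inequality $u_{10}\ge G\zeta_{s,\omega}$
with a constant $G>0$ implies
\begin{equation}\label{zeta-rho}
  \rho_1(y,t)\ge\frac{cG}s\,e^{-(a+\eta)T}\qquad\text{for }|y|<s\,,\quad
  0\le t\le T\,.
\end{equation}

\emph{Case 2: $\alpha_2\nu>a+\eta$. One layer of incoming particles.} We take
$\zeta_T=G\zeta_{s,1}$ with $s=(T+2)R$ and $G=T^2e^{(a+\eta)T}$. By
\eqref{zeta-norm} its norm is exponentially small in $T$. For large $T$,
\eqref{zeta-rho} gives $\rho_1\ge\Gamma/R$ for $|y|<s$, and \eqref{tube} follows
from Lemma \ref{lem:shield} with radius $R$.

\emph{Case 3: $p=q=p_d$. Many thin layers.} Let $s_l=2^{-l}R_0$ for
$l=1,\dots,M$. If $d=2$, then $\alpha_1=0$ and we put $\omega_l=s_l$. If $d\ge3$,
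then $\alpha_2=0$ and we put $\omega_l=1$. We define
\[
  \zeta_T=G\max_{1\le l\le M}\zeta_{s_l,\omega_l}\,,\qquad
  G=\big(C_3T^3M^{1/p}\big)^{-1}\,.
\]
By \eqref{zeta-norm},
$\|\zeta_T\|_{L^p(\mu_1)}^p\le G^pM(C_3T)^p=T^{-2p}$. Let $|x|<s_M/4$ and
$c_T=ce^{-(a+\eta)T}$. By \eqref{zeta-rho}, $\rho_1(y,t)\ge c_TG/s_l$ for
$|y-x|\le3s_l/4$ and $0\le t\le T$. Thus $\rho_1(y,t)\ge\psi(|y-x|)$ with the
nonincreasing function
\[
  \psi=\max_{1\le l\le M}\frac{c_TG}{s_l}\one_{[0,3s_l/4]}\,,\qquad
  \int_0^{R_0}\psi\ge\frac38c_TGM=\frac{3c_T}{8C_3T^3}\,M^{1-1/p}\,.
\]
Since $p_d>1$, we can choose $M=M(T)$ such that the last expression exceeds
$\Gamma$. Finally we choose $R$ so small that $(3T+1)R<s_M/4$ and
$He^{-\sigma_\eta T}\ge2n_1$. Lemma \ref{lem:shield} with $s=R_0$ gives
\eqref{tube}, and hence \eqref{goal}.
\end{proof}

\end{document}
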